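# Hypergraphs of bounded disjointness: the exact threshold and the Scott–Wilmer conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** How large can a family of $k$-sets be if each member is disjoint from exactly $s$ others? Gerbner, Lemons, Palmer, Patkós and Szécsi conjectured that the answer is $(s+1)\binom{2k-2}{k-1}$ for large $s$, and Scott and Wilmer proved this for $s>2^{O(k^2)}$. We show that, for large $k$, this formula holds if and only if $s\ge k-1$. We also determine the maximum asymptotically for every $s$. Finally, we prove the Scott–Wilmer conjecture that the formula persists when each member is disjoint from between $1$ and $s$ others, with a threshold polynomial in $k$.

## 1. Introduction

Throughout, $k\ge2$, $s\ge1$, and $\mathcal F$ is a finite family of distinct $k$-sets on an arbitrary ground set. A set *misses* another if they are disjoint. Disjoint members of $\mathcal F$ are *neighbours*, and the *degree* of a member is its number of neighbours. We write $C+x$ for $C\cup\{x\}$, and put
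$$N=\binom{2k-2}{k-1},\qquad M=\binom{2k}{k}=\Big(4-\frac2k\Big)N .$$
Let $g(k,s)$ be the largest size of a family with all degrees equal to $s$. Let $f(k,s)\ge g(k,s)$ be the largest size of a family with all degrees in $[1,s]$.

Fix a $(2k-2)$-set $S$. For each partition $\{C,D\}$ of $S$ into equal halves, choose an $(s+1)$-set $P$ missing $S$, and take the sets $C+x$ and $D+x$ for $x\in P$. We call the resulting families *standard*. They have $(s+1)N$ members, all of degree $s$.

### Previous results

Bollobás's set-pair theorem [1] gives $g(k,1)=M$. Gerbner, Lemons, Palmer, Patkós and Szécsi [5] proved $g(k,s)\le s\binom{2ks}{ks}$, settled the case $k=2$, and conjectured that $g(k,s)=(s+1)N$ for $s>s_0(k)$. The general bound was improved to $g(k,s)\le(2s-1)M$ in [6], and to $f(k,s)\le sM$ by Scott and Wilmer [12].

Scott and Wilmer also proved the conjecture, with $s_0(k)=2^{O(k^2)}$, for all families with degrees in $[R,s]$, where $R=2^{O(k^2)}$. They asked whether $s_0$ can be made polynomial, and noted that even a constant was not ruled out. They conjectured that $R=1$ suffices [12, Conjecture 5.1], and proved this for $k=2,3$.

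To my knowledge these are the best previous results on $f$ and $g$. Later work on almost intersecting families, such as [4, 10], fixes the ground set and allows members of degree zero, which is a different problem.

### New results

**Theorem 1 (exact threshold).** There is an absolute constant $k_0$ such that, for $k\ge k_0$,
$$g(k,s)=(s+1)\binom{2k-2}{k-1}\quad\text{if and only if}\quad s\ge k-1 .$$
For $s\ge k\ge k_0$, the extremal families are exactly the standard ones.

Some lower bound on $k$ is needed, since the $4$-subsets of a $9$-set give $g(4,5)\ge126>120$, as noted in [12]. Below the threshold, a new construction is asymptotically optimal.

**Theorem 2 (all $s$).** As $k\to\infty$, uniformly in $s\ge1$,
$$g(k,s)=(1+o(1))\,\frac{s+1}{1-2^{-s}}\binom{2k-2}{k-1}.$$
For each fixed $s$, the same formula holds for $f(k,s)$.

**Theorem 3 (the Scott–Wilmer conjecture).** There is an absolute constant $c_0$ such that, for all $k\ge2$ and $s\ge k^{c_0}$, we have $f(k,s)=(s+1)N$, and the extremal families are exactly the standard ones. On the other hand, $f(k,s)>(s+1)N$ whenever $s<k$.

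The proof also settles the conjecture of [12, Section 5.2], in its stronger form.

**Corollary 4.** Let $s$ be sufficiently large in terms of $k$. Suppose that all degrees of $\mathcal F$ are at most $s$, and that no $(k-1)$-subset of a member meets all members. Then $|\mathcal F|\le(s+1)N+\binom{2k-2}{k}$. Equality holds exactly for a standard family together with all $k$-subsets of its set $S$.

Along the way we obtain $f(k,s)\le\frac{s+1}2M$ for all $k$ and $s$. We do not determine $f(k,s)$ for $k\le s<k^{c_0}$, or the extremal families for $g(k,k-1)$.

Theorems 1 and 2 are proved with random orders (Sections 2–4). Theorem 3 rests on a version of the skew set-pair theorem for blocks of sets (Sections 5–6).

## 2. Random orders and a construction

Give the points independent uniform positions in $[0,1]$, and identify points with their positions. Write $A<B$ if $\max A<\min B$. For disjoint sets this event has probability $1/\binom{|A|+|B|}{|A|}$. Clearly
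$$A<B\ \text{ and }\ A'<B'\quad\Longrightarrow\quad A<B'\ \text{ or }\ A'<B. \tag{1}$$

A *Bollobás system* is a collection of pairs $(C_i,D_i)$ such that $C_i$ misses $D_j$ if and only if $i=j$. By (1), the events $C_i<D_i$ are disjoint. So if $|C_i|=a$ and $|D_i|=b$ for all $i$, there are at most $\binom{a+b}a$ pairs. This is Katona's proof [9] of Bollobás's theorem. Equality holds only when the pairs are all the partitions of one $(a+b)$-set into parts of these sizes [1].

We often condition on $A<B$, where $|A|,|B|\in\{k-1,k\}$, and use the following facts.

- The positions $\max A$ and $\min B$ are central order statistics. For fixed $\eta>0$, both are within $\eta$ of $1/2$ with probability $1-e^{-\Omega(k)}$.
- Given $\min B$, the points of $A$ are independent and uniform on $[0,\min B]$.
- The points outside $A\cup B$ are unaffected.

**The construction.** Let $|T|=2k+s-1$, and choose as many disjoint $(s+1)$-subsets $P_1,P_2,\dots$ of $T$ as possible. A set *splits* $P_j$ if it meets $P_j$ but does not contain it. Let $\mathcal H(k,s)$ consist of the $k$-subsets of $T$ that split some $P_j$ and meet the first such $P_j$ in exactly one point.

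**Lemma 5.** All degrees of $\mathcal H(k,s)$ equal $s$. If $s\le k-2$, then $|\mathcal H(k,s)|>(s+1)N$. For fixed $s$ and $k\to\infty$,
$$|\mathcal H(k,s)|\ge(1-o(1))\frac{(s+1)N}{1-2^{-s}}.$$

*Proof.* Two disjoint members $A,B$ leave exactly $s-1$ points of $T$ uncovered. If their first split blocks differed, the earlier of these blocks would contain $s$ uncovered points. So they have the same first split block $P_j$, and all uncovered points lie in it. Hence $B=(T\setminus(A\cup P_j))+y$ for some $y\in P_j\setminus A$. Conversely, all $s$ such sets are members.

There are $(s+1)N$ members with $j=1$. If $s\le k-2$, there is also a member containing $P_1$ and exactly one point of $P_2$.

For fixed $s$ and $j$, the proportion of $k$-subsets of $T$ that are members with first split block $P_j$ tends to $2^{-s(j-1)}(s+1)2^{-s-1}$. Sum over $j$ and use $\binom{2k+s-1}{k}\sim2^{s+1}N$. ∎

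For $s=k-1$, take a standard family that uses the same $k$-set $P$ for every partition. Add $P$ and one $k$-subset of $S$. The two new sets miss each other and meet all the old ones. Thus $f(k,s)>(s+1)N$ for all $s<k$. This gives all the lower bounds in Theorems 1–3.

## 3. Proof of Theorem 2

### 3.1 A second moment estimate

Let $\mathcal F$ have maximum degree at most $s$, and let $\mathcal F'\subseteq\mathcal F$. Let $\mathcal E$ be the set of disjoint pairs $(A,B)\in\mathcal F'\times\mathcal F$, assumed nonempty. Let $Z$ count the pairs in $\mathcal E$ with $A<B$.

Write $\mathbb P^*$ and $\mathbb E^*$ for the experiment in which a *root* $(A,B)\in\mathcal E$ is chosen uniformly and the positions are conditioned on $A<B$. Then
$$\mathbb P(Z>0)=\frac{|\mathcal E|}{M}\,\mathbb E^*[1/Z]. \tag{2}$$
Write $Z=Z_1+Z_2$, where $Z_1$ counts the pairs $(A',B')\in\mathcal E$ with $A\cup A'<B\cup B'$.

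Call two $k$-sets *close* if they share exactly $k-1$ points. Let $n(A,B)\le s^2$ be the number of $(A',B')\in\mathcal E$ such that $A\cup A'$ misses $B\cup B'$, $A'$ is close to $A$, and $B'$ is close to $B$.

**Lemma 6.** We have $\mathbb E^*Z_2\le2s^2/k$, and for every root,
$$\mathbb E^*[Z_1\mid (A,B)]\le\tfrac18\big(s^2+n(A,B)\big)+O(s+s^2/k).$$

*Proof.* Suppose that $A<B$ and $A'<B'$, but not $A\cup A'<B\cup B'$. After possibly exchanging the two pairs,
$$\max A<\min B\le\max A'<\min B'.$$
Then $(A,B')\in\mathcal E$, we have $A<B\cup B'$, and the first point of $B\cup B'$ is outside $B'$. Put $r=|B\setminus B'|$. Given $A<B'$, the last two events hold together with probability
$$\frac r{k+r}\prod_{i=1}^r\frac{k+i}{2k+i}\le\frac rk\Big(\frac23\Big)^r\le\frac1k .$$
For each $(A,B')$ there are at most $s^2$ choices of $(A',B)$. The first bound follows.

A pair counted by $Z_1$ consists of a neighbour $A'$ of $B$ and a neighbour $B'$ of $A$. Put $r=|A'\setminus A|$ and $r'=|B'\setminus B|$. If $A'$ misses $B'$, the pair is counted with probability $M/\binom{2k+r+r'}{k+r}$, which decreases in $r$ and $r'$. At most $2s$ pairs have $rr'=0$. The probability is $1/4+O(1/k)$ when $r=r'=1$, and at most $1/8+O(1/k)$ in all remaining cases. ∎

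Suppose that all degrees equal $s$, and take $\mathcal F'=\mathcal F$. Then (2) and Jensen's inequality give $s|\mathcal F|\le M\,\mathbb E^*Z$. Hence
$$g(k,s)\le\big(1+O(1/s+1/k)\big)sN .$$
To finish the proof of Theorem 2, it therefore suffices to bound $f(k,s)$ for fixed $s$.

### 3.2 Fixed $s$

Put $c_d=2(1-2^{-d})/(d+1)$. This is nonincreasing in the positive integer $d$.

**Lemma 7.** Let $1\le d,e\le s$. Let $\alpha_v,\beta_v$ be nonnegative integers with $\sum\alpha_v=d-1$ and $\sum\beta_v=e-1$. For independent uniform $\xi_v\in\{0,1\}$, put
$$a=1+\sum\alpha_v\xi_v,\qquad b=1+\sum\beta_v(1-\xi_v).$$
Then $\mathbb E[1/(ab)]\ge c_s(1/d+1/e)$.

*Proof.* By symmetry assume $e\le d$. We prove the bound with $c_d$ in place of $c_s$.

If $e=1$, then
$$\mathbb E\frac1a=\int_0^1\prod_v\frac{1+u^{\alpha_v}}2\,du\ge\int_0^1\Big(\frac{1+u}2\Big)^{d-1}du=c_d\Big(\frac1d+1\Big).$$

Now let $e\ge2$. Convexity gives $\mathbb E[1/(ab)]\ge4/((d+1)(e+1))$, which suffices when $d(e-1)\ge e(e+1)$. This leaves the cases $d-e\le2$ and $(d,e)=(5,2)$.

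For these, write $\mathbb E[1/(ab)]=\iint\Phi(u,w)\,du\,dw$ over $[0,1]^2$, where $\Phi(u,w)=\prod_v(u^{\alpha_v}+w^{\beta_v})/2$. We claim that
$$\frac{u^\alpha+w^\beta}2\cdot\frac{w^\alpha+u^\beta}2\ge\Big(\frac{u+w}2\Big)^{\alpha+\beta}.$$
This is trivial for $\alpha+\beta=0$, and for $\alpha+\beta=1$ it reads $(1-u)(1-w)\ge0$. For $j=\alpha+\beta\ge2$, the left side is at least $((u^{j/2}+w^{j/2})/2)^2$ by AM–GM, and the claim follows from the power mean inequality.

With $m=(d+e)/2$, we obtain
$$\mathbb E\frac1{ab}\ge\iint\sqrt{\Phi(u,w)\Phi(w,u)}\ge\iint\Big(\frac{u+w}2\Big)^{m-1}=\frac{4(1-2^{-m})}{m(m+1)}.$$
Put $R=de(d+1)$. The last expression is at least $c_d(1/d+1/e)$ exactly when
$$R-m^2(m+1)\ge(2^{d-m}-1)\frac R{2^d-1}.$$
Both sides vanish if $d=e$. Otherwise $R\le d^3-d\le4(2^d-1)$, and we check the three cases.

- If $e=d-1$, the left side is $d^2/2-3d/4-1/8>2$ and the right side is below $2$.
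- If $e=d-2$, the left side is $d(d-3)\ge4$ and the right side is at most $4$.
- If $(d,e)=(5,2)$, the left side is $39/8$ and the right side is $(2\sqrt2-1)\cdot60/31<4$. ∎

Fix $s$, let all degrees lie in $[1,s]$, and take $\mathcal F'=\mathcal F$. Fix a root $(A,B)$. For each neighbour $A'\ne A$ of $B$, choose a point of $A'\setminus A$, and let $\alpha_v$ count how often $v$ is chosen. Define $\beta_v$ in the same way from the neighbours $B'\ne B$ of $A$.

The chosen points lie outside $A\cup B$, so the indicators $\xi_v$ of the events $v<1/2$ are independent and uniform. With probability $1-o(1)$, every chosen point with $\xi_v=1$ precedes $\max A$, and every chosen point with $\xi_v=0$ follows $\min B$. In that case $Z_1\le ab$. Also $\mathbb P^*(Z_2>0)=o(1)$ by Lemma 6. So (2) and Lemma 7 give
$$M\ge\sum_{(A,B)\in\mathcal E}\Big(\frac{c_s}{\deg A}+\frac{c_s}{\deg B}\Big)-o(|\mathcal E|)=(2c_s-o(1))|\mathcal F| .$$
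Since $M\sim4N$, Theorem 2 follows. ∎

## 4. Proof of Theorem 1

In this section $k$ is large, $s\ge k-1$, and all degrees of $\mathcal F$ lie in $\{s-1,s\}$. We set aside the parts of $\mathcal F$ that resemble components of a standard family, and show that the rest is less efficient by a constant factor.

### 4.1 Gadgets

For disjoint $(k-1)$-sets $C,D$, let $[C,D]$ be the set of members that contain $C$ and miss $D$. These members have the form $C+x$, and we call $x$ a *petal*. If both $[C,D]$ and $[D,C]$ have at least $0.99s$ members, their union is a *gadget*. It has *cores* $C,D$ and two opposite *sides* $[C,D]$ and $[D,C]$.

A member of a side misses all but at most one member of the opposite side. Hence each side has at most $s+1$ members, and each of them has at most $0.01s+1$ neighbours outside the opposite side.

Distinct sides are disjoint. Indeed, if $[C,D]$ and $[C',D']$ share a member, then $[D,C]$ and $[D',C']$ share two members, so $D=D'$. The same argument then gives $C=C'$.

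A member $G$ is *attached* to the side $[C,D]$ if $G\notin[D,C]$ and $G$ has at least $s/10$ neighbours in $[C,D]$. Such a $G$ misses $C$, does not contain $D$, lies in no gadget, and is attached to at most ten sides. A gadget is *clean* if nothing is attached to either side.

The *good event* $E(C,D)$ of a side is the event that:

- $C<D$;
- at least $s/10$ petals of $[C,D]$ precede $\max C$; and
- at least $s/10$ petals of $[D,C]$ follow $\min D$.

It has probability $(1-e^{-\Omega(k)})/N$. It implies that some member of $[C,D]$ precedes some member of $[D,C]$. Moreover:

**(∗)** If $E(C,D)$ holds and $A<B$ with $A,B\in\mathcal F$, then $A\in[C,D]$, or $A$ is attached to $[D,C]$, or $B$ is attached to $[C,D]$.

Indeed, if $A<D$, then $A$ has at least $s/10$ neighbours in $[D,C]$. Otherwise $\min B>\min D$, so $B$ does not contain $D$ and has at least $s/10$ neighbours in $[C,D]$.

By (∗), the good events of distinct sides are disjoint.

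### 4.2 The members outside clean gadgets

Let $\mathcal F'$ consist of the members that lie in no clean gadget, and define $Z$ as in Section 3.1.

**Proposition 8.** There is an absolute constant $c>0$ such that, for large $k$,
$$\mathbb P(Z>0)\ge(1+c)\frac{|\mathcal F'|}{sN}.$$

*Proof.* Suppose not. Then there is a sequence of examples with $k\to\infty$, $\mathcal F'\neq\emptyset$, and $\mathbb P(Z>0)\le(1+o(1))|\mathcal F'|/(sN)$.

**Step 1: almost all of $\mathcal F'$ lies in gadgets.** We have $|\mathcal E|=(1-o(1))s|\mathcal F'|$. Put $u=4Z/s^2$. By (2) and Lemma 6, both $\mathbb E^*[1/u]$ and $\mathbb E^*u$ are at most $1+o(1)$. Thus $\mathbb E^*[u+1/u-2]\to0$, and $u\to1$ in probability. Since $\mathbb E^*Z_2=o(s^2)$, also $Z_1/s^2\to1/4$ in probability.

We can therefore choose $\eta\to0$ so that all but $\eta|\mathcal E|$ roots are *typical*, meaning that
$$\mathbb P^*\big(Z_1\ge(1/4-\eta)s^2\mid(A,B)\big)\ge1-\eta .$$
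For a typical root, Lemma 6 gives $n(A,B)=(1-o(1))s^2$. So all but $o(s)$ neighbours of $B$ are close to $A$ and lie in $\mathcal F'$. In particular, $B\in\mathcal F'$.

Counting typical roots by their second coordinate shows that all but $o(|\mathcal F'|)$ members $B\in\mathcal F'$ are *rich*: the pair $(A,B)$ is a typical root for all but $o(s)$ neighbours $A$ of $B$.

Let $B$ be rich. Choose pairwise close $A_0,A_1,A_2$ such that each $(A_i,B)$ is typical. All but $o(s)$ neighbours of $B$ are close to all three. A set close to both $A_0$ and $A_1$ either contains $A_0\cap A_1$ or lies inside $A_0\cup A_1$, and two sets of different kinds are never close. So all but $o(s)$ neighbours of $B$ are of the same kind as $A_2$.

Suppose they lie inside $A_0\cup A_1=A_0+x$. Then they contain $x$. Given $A_0<B$, we have $x>\min B$ with probability $1/2-o(1)$, and in that case $Z_1=o(s^2)$. This contradicts typicality. Hence all but $o(s)$ neighbours of $B$ contain a common $(k-1)$-set $C(B)$.

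Now take a typical root $(A,B)$ with both $A$ and $B$ rich. Almost all roots have these properties. Put $C=C(B)$ and $D=C(A)$. Since $n(A,B)=(1-o(1))s^2$, the sets $C,D$ are disjoint and are the cores of a gadget. The set $A$ misses $D$. It is close to at least three sets of the form $C+x$, so it contains $C$. Thus $A\in[C,D]$.

Consequently, the number $\gamma$ of gadgets that are not clean satisfies
$$\gamma\ge(1-o(1))|\mathcal F'|/(2s).$$

**Step 2: each such gadget supplies an extra event.** For each gadget that is not clean, choose a member $G$ attached to one of its sides $[C,D]$. Let $X$ be the event that at least $s/100$ members of $[C,D]$ precede $G$ and no good event occurs.

Suppose the first condition holds. By (∗), a good event $E(C',D')$ can then occur only if $G$ is attached to $[C',D']$. For each of these at most ten sides, pick a point of $D'\setminus G$.

Condition on $C<G$, which has probability at least $1/(2N)$. With conditional probability at least $4^{-10}$, all the picked points lie in $[0,1/4]$. With conditional probability $1-o(1)$, each of the corresponding cores $C'$ has a point beyond $1/4$, and at least $s/100$ members of $[C,D]$ precede $G$. Together these events imply $X$. Hence $\mathbb P(X)\ge4^{-11}/N$.

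At most $100$ of the events $X$ can occur at once. Indeed, among those that occur, the set $G$ with the largest minimum has at least $s/100$ neighbours in each of the corresponding sides.

The $2\gamma$ good events of these gadgets, and all the events $X$, imply $Z>0$. Therefore
$$\mathbb P(Z>0)\ge\Big(2-o(1)+\frac{4^{-11}}{100}\Big)\frac\gamma N .$$
By Step 1, this contradicts our assumption. ∎

### 4.3 The case $s\ge k$

Call a gadget *full* if it has $2s+2$ members. Its two sides then have the same petal set, and it has no outside neighbours. Call a clean gadget *solid* if it is full or if $s\ge2k$.

Every member outside a solid gadget meets both its cores. For a full gadget, a member missing a core would have to contain all $s+1>k$ petals. For $s\ge2k$, it would have at least $0.99s-k\ge s/10$ neighbours in a side, and so would be attached.

It follows that cores $C,C'$ of different solid gadgets meet, since otherwise some member $C'+x$ would miss $C$.

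Assign to each solid gadget the event $\{C<D\}\cup\{D<C\}$, of probability $2/N$. Assign to each other clean gadget the union of its two good events. Such a gadget has at most $2s+1$ members, and $s<2k$. In both cases the probability is at least the size of the gadget divided by $(s+1)N$, with strict inequality unless the gadget is full.

By (1) and (∗), these events are disjoint from one another and from $\{Z>0\}$. Hence
$$1\ge\frac{|\mathcal F\setminus\mathcal F'|}{(s+1)N}+(1+c)\frac{|\mathcal F'|}{sN}. \tag{3}$$
So $|\mathcal F|\le(s+1)N$, with equality only if $\mathcal F$ is a union of full gadgets. In that case their cores form a Bollobás system of $N$ ordered pairs, and $\mathcal F$ is standard.

### 4.4 The case $s=k-1$

Now the solid gadgets are the full ones, and Section 4.3 needs one repair. A member outside a full gadget can miss a core, but only if it equals the petal set $P$.

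Such a member $P$ lies in no gadget. It is not in its own gadget, as it misses both cores $C,D$. If $P=C'+x$ lay in another gadget, a second member $C'+x'$ would have to meet both $C$ and $D$ in the single point $x'$. In particular, the cores of the full gadgets still form a Bollobás system.

**Lemma 9.** Let $(C_i,D_i)$, $1\le i\le m$, be a Bollobás system of $(k-1)$-sets with $m\le N/2$. Let $P$ be a $k$-set missing all these sets, and let $\mathcal X$ be a family of at most $k$ sets of size $k$ that miss $P$. Put
$$E=\bigcup_i\{C_i<D_i\},\quad Y=\bigcup_i\{C_i<P\},\quad H=\bigcup_{X\in\mathcal X}\{X<P\text{ or }P<X\}.$$
Then $\mathbb P((E\cup Y)\setminus H)\ge(m-e^{-\Omega(k)})/N$.

*Proof.* **Case 1: $m\le2^{1.005k}$.** By symmetry, it suffices to prove $\mathbb P(E\mid X<P)=e^{-\Omega(k)}$ for each $X\in\mathcal X$. Condition also on $\min P$, which we may assume lies in $[0.499,0.501]$.

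Suppose $|C_i\cap X|\le0.99k$. The conditioning moves points of $D_i$ stochastically to the left, and multiplies the joint density of $C_i$ by at most $0.499^{-0.99k}$. So $C_i<D_i$ has conditional probability at most $2^{0.993k}/N$. These indices contribute at most $2^{1.998k}/N=e^{-\Omega(k)}$.

Group the other indices by $I=C_i\cap X$. For fixed $I$, the pairs $(C_i\setminus I,D_i)$ form a Bollobás system. So the number of these indices is at most
$$\sum_{j<0.01k}\binom kj\binom{k+j}j\le2^{0.17k}.$$
The event $C_i<D_i$ forces $C_i\subseteq[0,0.4]$ or $D_i\subseteq[0.4,1]$, so its conditional probability is at most $2\cdot0.802^{k-1}$. Since $2^{0.17}\cdot0.802<1$, these indices also contribute $e^{-\Omega(k)}$.

**Case 2: $m>2^{1.005k}$.** Put $\omega=\mathbb P(E)=m/N\le1/2$. Let $\mu(\theta)$ be the probability that some $C_i$ lies in $[0,\theta]$. Then $\mu(0.5005)\ge(1-o(1))\omega$.

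For the probability $\mu(\theta)$ of an increasing event under product measure with parameter $\theta$, we have $\mu(\theta^\lambda)\ge\mu(\theta)^\lambda$ whenever $0<\lambda\le1$ [7, Theorem 2.38]. Since $\omega\le1/2$, this gives $\mu(0.501)\ge(1+c')\omega$ for an absolute constant $c'>0$.

So with probability at least $c'\omega$, some $C_i$ lies in $[0,0.501]$ and $E$ fails. This is independent of the positions of $P$. Since $2^{1.005}\cdot0.499>1$,
$$\mathbb P(Y\setminus E)\ge c'\omega\cdot0.499^k>2k/M\ge\mathbb P(H).\qquad∎$$

Let all degrees equal $s=k-1$. For a petal set $P$, let $m_P$ be twice the number of full gadgets with that petal set. At most one $P$ has $m_P>N/2$. If this $P$ exists and belongs to $\mathcal F$, delete it. The gadgets are unchanged, and all degrees remain in $\{s-1,s\}$. Define clean gadgets and $\mathcal F'$ in the resulting family.

For each petal set $P$ of a full gadget that is still a member, apply Lemma 9 to its $m_P$ ordered pairs of cores, with $\mathcal X$ the set of neighbours of $P$. Replace the events assigned to these gadgets by the single event $(E\cup Y)\setminus H$. We check that the events remain disjoint.

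- The cores of all other full gadgets meet $P$. The cores in this group meet those cores, and meet every other petal set that is a member. By (1), the new event is disjoint from the events assigned to other full gadgets.
- Each remaining event implies $A<B$ for two members outside this group. If $P\in\{A,B\}$, then $H$ occurs. Otherwise $A$ and $B$ meet all the cores in the group. By (1), $E$ fails, and $Y$ would force $A<P$ and hence $H$.

Each such $P$ lies in $\mathcal F'$, so the total probability lost is at most $e^{-\Omega(k)}|\mathcal F'|/N$. Thus (3) holds with $c/2$ in place of $c$. The family therefore has at most $(s+1)N$ members, and strictly fewer unless it is a union of full gadgets.

If a set was deleted, some degree equals $s-1$, so the inequality is strict. Restoring that set preserves the bound. Together with Lemma 5, this proves Theorem 1. ∎

## 5. A set-pair inequality for blocks

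We use the exterior algebra method of Lovász [11], Frankl [3] and Kalai [8]. Take a matrix $(x_{iv})$ of algebraically independent reals, with rows indexed by $i\in\mathbb Z$ and columns indexed by the ground set. Let $\langle A\rangle_n\in\Lambda^{|A|}\mathbb R^n$ be the wedge product of the vectors $(x_{1v},\dots,x_{nv})$, $v\in A$, in a fixed order.

Then $\langle A\rangle_n\wedge\langle B\rangle_n$ vanishes if $A$ meets $B$. It is nonzero if $A$ misses $B$ and $|A|+|B|\le n$. For a family $\mathcal A$ of $k$-sets, put
$$d_n(\mathcal A)=\dim\operatorname{span}\{\langle A\rangle_n:A\in\mathcal A\}.$$
By algebraic independence, such dimensions do not depend on which $n$ rows are used.

We need the local LYM inequality for the exterior algebra [13, Section 2]: for $0\le j<n$ and a subspace $W\subseteq\Lambda^j\mathbb R^n$,
$$\dim(W\wedge\mathbb R^n)\Big/\binom n{j+1}\ge\dim W\Big/\binom nj. \tag{4}$$

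Call a sequence $(\mathcal A_i,B_i)$ *triangular* if each $\mathcal A_i$ is a family of $k$-sets that miss $B_i$ and meet each of $B_1,\dots,B_{i-1}$.

**Lemma 10.** Let $(\mathcal A_i,B_i)$ be triangular, with $|\mathcal A_i|\le p$ and $|B_i|=n-k$. Let $\mathcal A$ be a family of $k$-sets containing all the $\mathcal A_i$. Let $\mathcal Z\subseteq\mathcal A$ consist of sets that meet every $B_i$. Then
$$\sum_i|\mathcal A_i|\le d_n(\mathcal A)-d_n(\mathcal Z)+(p-1)\big(d_n(\mathcal A)-d_{n-1}(\mathcal A)\big).$$

*Proof.* For a set $I$ of rows, consider the span of the functions $A\mapsto\det x[I',A]$ on $\mathcal A$, where $I'$ ranges over the $k$-subsets of $I$. Let $\Phi(I)$ be its subspace of functions vanishing on $\mathcal Z$. Then $\dim\Phi(I)=d_{|I|}(\mathcal A)-d_{|I|}(\mathcal Z)$.

Put $I_j=\{j+1,\dots,j+n\}$. Both $\Phi(I_{j-1})$ and $\Phi(I_j)$ contain $\Phi(I_{j-1}\cap I_j)$, with codimension at most $d_n(\mathcal A)-d_{n-1}(\mathcal A)$. So the dimension of $\Phi(I_0)+\dots+\Phi(I_{p-1})$ is at most the right side of the claimed inequality.

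Let $\varphi_{ij}(A)$ be the determinant with rows $I_j$ and with the columns of $A$ followed by those of $B_i$. By Laplace expansion, $\varphi_{ij}\in\Phi(I_j)$. Also $\varphi_{ij}$ vanishes on $\mathcal A_{i'}$ for $i'>i$. It therefore suffices to show that each square matrix
$$\big(\varphi_{ij}(A)\big)_{0\le j<|\mathcal A_i|,\ A\in\mathcal A_i}$$
is nonsingular.

This is the classical Casoratian argument. Let $\tau$ be the automorphism $x_{jv}\mapsto x_{j+1,v}$ of the field $\mathbb K$ generated by the entries. Its fixed field is $\mathbb Q$. The rows of the matrix are $\varphi,\tau\varphi,\tau^2\varphi,\dots$. The entries of $\varphi$ are maximal minors on distinct column sets, so they are linearly independent over $\mathbb Q$.

If the rows were dependent, the rows before the first dependence would span a proper $\tau$-invariant subspace of $\mathbb K^{\mathcal A_i}$. Its reduced echelon basis is fixed by $\tau$, and hence rational. This gives a rational linear relation among the entries of $\varphi$, a contradiction. ∎

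A family with degrees in $[1,s]$ can be partitioned greedily into triangular blocks: repeatedly remove all remaining neighbours of some member. Since $d_{2k}-d_{2k-1}\le\binom{2k-1}{k-1}=M/2$, Lemma 10 gives the bound $f(k,s)\le(s+1)M/2$ stated in the introduction.

For Theorem 3 we need a version that measures only the room left by a system of $(k-1)$-sets. Part (a) below is a variant of the set-pair theorems for intersecting families in [13, 14].

**Lemma 11.** Suppose we are given:

- a family $\mathcal D$ of $m$ sets of size $k-1$, each missing exactly one other, its *mate*;
- sets $S_1,\dots,S_y$ of size $k-1$ that meet one another and all members of $\mathcal D$;
- $k$-sets $G_1,\dots,G_y$ such that $G_i$ misses $S_i$ and meets $S_j$ for $j>i$;
- a subfamily $\mathcal D_0\subseteq\mathcal D$, closed under mates, whose members meet every $G_i$.

Put $\sigma=N-m-y$ and $L=N-|\mathcal D_0|$.

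**(a)** We have $y\le(2k-1)\sigma$.

**(b)** Let $(\mathcal A_i,B_i)$ be triangular, with $|\mathcal A_i|\le p$ and $|B_i|\le k+1$. Suppose that the members of the $\mathcal A_i$ meet all members of $\mathcal D$, all $S_j$ and all $G_j$. Suppose also that each $B_i$ meets all members of $\mathcal D_0$. Then $\sum_i|\mathcal A_i|\le8L+4p\sigma$.

*Proof.* Write $V=\mathbb R^{2k-1}=U\oplus\mathbb Re$, where $U=\mathbb R^{2k-2}$. Let $W_D,W_S\subseteq\Lambda^{k-1}V$ be spanned by the wedges of the members of $\mathcal D$ and of the $S_j$, respectively. Put $W=W_D+W_S$.

Suppose a combination of these $m+y$ wedges projects to zero in $\Lambda^{k-1}U$. Wedging with mates shows that its coefficients on $\mathcal D$ vanish. Also, no nontrivial combination of the $\langle S_j\rangle_{2k-1}$ is annihilated by all the $\langle G_i\rangle_{2k-1}$: consider its first nonzero coefficient. Thus $\dim W=m+y$, and the kernel of the projection on $W$ lies in $W_S$.

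Write this kernel as $e\wedge K$, where $K\subseteq\Lambda^{k-2}U$ has dimension $\kappa$. Let $I$ be the image of $W$. Under the perfect wedge pairing on $\Lambda^{k-1}U$, we have $\dim I^\perp=\sigma+\kappa$. Since $W_S\wedge W=0$, the space $I^\perp$ contains both $K\wedge U$ and the image of $W_S$. By (4),
$$\sigma+\kappa\ge\frac k{k-1}\kappa\qquad\text{and}\qquad\sigma+\kappa\ge y-\kappa .$$
These inequalities give (a).

For (b), let $T_n\subseteq\Lambda^{k-1}\mathbb R^n$ be the space annihilated by the wedges of all members of $\mathcal D$, all $S_j$ and all $G_j$. We claim that
$$\dim T_{2k-1}\le2\sigma,\qquad\dim T_{2k}\le4\sigma. \tag{5}$$

The space $W\wedge V$ projects onto $I\wedge U$, with kernel containing $e\wedge(I+K\wedge U)$. The image of $W_D$ has dimension $m$ and meets $I^\perp\supseteq K\wedge U$ trivially. By (4),
$$\dim(W\wedge V)\ge(1-\tfrac1k)(m+y-\kappa)+m+\kappa\ge(2-\tfrac1k)m+(1-\tfrac1k)y .$$
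The space $\Lambda^{k-1}V$ has dimension $(2-\frac1k)N$ and is dual to $\Lambda^kV$. The orthogonal complement of $W\wedge V$ contains the direct sum $W_S\oplus T_{2k-1}$. Hence $\dim T_{2k-1}\le(2-\frac1k)\sigma$.

Next choose $\dim T_{2k}$ coordinates onto which $T_{2k}$ projects bijectively. They are indexed by $(k-1)$-subsets of $[2k]$, so at least half of them avoid a common index. Deleting that index maps $T_{2k}$ onto a space of at least half its dimension. This space lies in the analogue of $T_{2k-1}$ for the remaining rows. This proves (5).

Let $\mathcal Z$ consist of the sets $C+z$, where $C\in\mathcal D_0$ and $z$ lies in the mate of $C$. Put $\mathcal A=\mathcal Z\cup\bigcup_i\mathcal A_i$. Every member of $\mathcal A$ meets all the sets defining $T_n$. So the kernel of the projection from the span of $\mathcal A$ in dimension $n+1$ to that in dimension $n$ lies in $e_{n+1}\wedge T_n$. Hence
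$$d_{n+1}(\mathcal A)-d_n(\mathcal A)\le\dim T_n .$$

The wedges of $\mathcal D_0$ are independent and annihilate those of $\mathcal A$, so $d_{2k-1}(\mathcal A)\le(2-\frac1k)N-|\mathcal D_0|$. The points of a member of $\mathcal D_0$ and its mate give a basis of $U$, so (4) yields
$$d_{2k+1}(\mathcal Z)\ge d_{2k-2}(\mathcal Z)\ge(1-\tfrac1k)|\mathcal D_0| .$$
With (5), we obtain $d_{2k+1}(\mathcal A)-d_{2k+1}(\mathcal Z)\le2L+6\sigma\le8L$. Pad each $B_i$ to size $k+1$ with new points, and apply Lemma 10 with $n=2k+1$. ∎

## 6. Proofs of Theorem 3 and Corollary 4

Put
$$\varepsilon=10^{-4},\quad\delta=\varepsilon/k,\quad r=\lceil4k/\delta\rceil,\quad p=\lceil1/\delta\rceil,\quad t=4kp(2kr)^{24}.$$
Assume $s\ge14t/\delta$. This quantity is $O(k^{75})$, so it is at most $k^{c_0}$ for an absolute constant $c_0$.

An *$r$-sunflower* consists of $r$ distinct sets whose pairwise intersections all equal one set, its *core*.

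### 6.1 Two lemmas

**Lemma 12.** Let $\mathcal H$ be a family of at least $t$ sets of size $k$ with no $r$-sunflower. There are points $z_1,\dots,z_{24}$ and subfamilies $\mathcal H_1,\dots,\mathcal H_{24}$ of size $p$ such that the members of $\mathcal H_j$ contain $z_1,\dots,z_{j-1}$ but not $z_j$.

*Proof.* Take any subfamily $\mathcal G$ with $|\mathcal G|\ge4kp$. Let $Y$ be the set of points omitted by fewer than $p$ of its members. Then $|Y|<2k$, so at least half the members of $\mathcal G$ contain $Y$. In particular, $|Y|<k$.

Among the sets $A\setminus Y$ coming from these members, no $r$ are pairwise disjoint. So some set of at most $kr$ points meets them all. Hence some $z\notin Y$ lies in at least $|\mathcal G|/(2kr)$ members, and at least $p$ members omit $z$. Set aside $p$ members omitting $z$, pass to the members containing $z$, and repeat. ∎

**Lemma 13.** Let $(C_i,D_i)$, $1\le i\le m$, be a Bollobás system of $(k-1)$-sets. Suppose that for $u$ indices $i$ there is a set $A_i$ of size at most $k$ that misses $D_i$, meets every other $D_j$, and does not contain $C_i$. Then $u\le6(N-m)$.

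*Proof.* Pad each $A_i$ to size $k$ with new points, and choose $z\in C_i\setminus A_i$. Enlarge the event $C_i<D_i$ to "$C_i<D_i$ or $A_i<D_i$". The events remain disjoint by (1). Each enlargement adds probability at least
$$\mathbb P(A_i<D_i)-\mathbb P(A_i+z<D_i)=\frac{k-1}{2(2k-1)N}\ge\frac1{6N}.\qquad∎$$

### 6.2 Stability

Let all degrees of $\mathcal F$ lie in $[1,s]$. A *double star* is a connected component of the disjointness graph of the form
$$\{C+x:x\in P\}\cup\{D+x:x\in Q\},$$
where $C,D$ are disjoint $(k-1)$-sets, $P$ and $Q$ miss $C\cup D$, and $|P|,|Q|>k$. It has at most $2s+2$ members, with equality only if $P=Q$. Every member outside it meets both $C$ and $D$.

Let $\mathcal D_0$ consist of the sets $C,D$ from all double stars. Sets from different double stars meet, so these pairs form a Bollobás system. Put $L=N-|\mathcal D_0|\ge0$. From now on, $\mathcal F'$ denotes the set of members outside the double stars.

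**Proposition 14.** $|\mathcal F'|\le(1-\delta)sL$.

*Proof.* Suppose that $|\mathcal F'|>(1-\delta)sL$.

**Step 1: weighted objects.** As in [12], repeatedly remove $r$-sunflowers from $\mathcal F'$ until none remains. Call the remaining members *loose*. Pad each sunflower core to size $k-1$ with new points used nowhere else.

The *objects* are the padded cores, counted with multiplicity and each of weight $r$, and the loose sets, each of weight $1$. Their total weight is $|\mathcal F'|$. Every object misses some member of $\mathcal F'$. Since $r>k$, every object meets all members of $\mathcal D_0$.

Let $\Gamma(X)$ be the collection of objects missing $X$, and let $w$ denote weight. Put $s'=(1+\delta)s$. We claim that
$$w(\Gamma(X))\le s'\quad\text{whenever $X$ is an object or a member of }\mathcal F'. \tag{6}$$
A member missing a core misses at least $r-k$ sets of its sunflower. So $w(\Gamma(X))\le s/(1-k/r)$ for $X\in\mathcal F'$. If $X$ is a core, every object in $\Gamma(X)$ misses at least $r-k$ sets of the sunflower of $X$. Double counting gives $w(\Gamma(X))\le s/(1-k/r)^2\le s'$.

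**Step 2: greedy selection.** Initially all objects are *live*.

*Phase 1.* While there are disjoint live cores $C,D$, select them as mates and delete the objects in $\Gamma(C)\cup\Gamma(D)$. Let $x$ be the number of cores selected, and let $w_1\le s'x$ be the weight deleted. Afterwards the live cores meet pairwise.

*Phase 2.* While some live core $S$ misses fewer than $2t$ live loose sets, choose $G\in\mathcal F'$ missing $S$. Select $(S,G)$ and delete the objects in $\Gamma(S)\cup\Gamma(G)$. Each step deletes weight at most $s'+2t$. Let the selected pairs be $(S_1,G_1),\dots,(S_y,G_y)$.

Lemma 11 applies, with $\mathcal D$ consisting of $\mathcal D_0$ and the Phase 1 cores. Here $\sigma=L-x-y$. Let $\mathcal J$ be the family of loose sets that are still live. Its members meet all of $\mathcal D$, all $S_j$ and all $G_j$.

**Step 3: little weight remains.** Suppose $X_1,\dots,X_n$ are cores or members of $\mathcal F'$, and that for each $i$ at least $t$ members of $\mathcal J$ miss $X_i$ and meet each of $X_1,\dots,X_{i-1}$. Apply Lemma 12 to these members, obtaining points $z_{ij}$ and families $\mathcal H_{ij}$.

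In lexicographic order, the pairs $(\mathcal H_{ij},X_i+z_{ij})$ are triangular. Lemma 11(b) gives $24np\le8L+4p\sigma$. Hence
$$n\le n_*:=\sigma/6+\delta L/3. \tag{7}$$

We first bound $|\mathcal J|$. While some member of $\mathcal F'$ misses at least $t$ uncovered members of $\mathcal J$, cover all these members. By (7), this covers at most $sn_*$ sets.

Then repeatedly choose an uncovered member and one of its neighbours $B$, and cover everything that misses $B$. Each step covers fewer than $t$ new sets. The chosen pairs form a triangular sequence with blocks of size one. By Lemma 11(b), there are at most $8L+4\sigma\le12L$ steps. Thus
$$|\mathcal J|\le sn_*+12tL .$$

We next bound the weight of the live cores. Each live core $S$ misses $d(S)\ge2t$ members of $\mathcal J$. Start again with all of $\mathcal J$ uncovered, and call $S$ *fresh* while fewer than half of these $d(S)$ members are covered. Repeatedly choose a fresh core with least $d(S)$, and cover the members of $\mathcal J$ that miss it. By (7), there are at most $n_*$ steps.

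In each step, give each core $S$ that was fresh at the start of the step a charge of $w(S)/d(S)$ for every newly covered set missing it. If the chosen core has value $d$, at most $d$ sets are newly covered. By (6) and minimality, each generates total charge at most $s'/d$. So a step generates charge at most $s'$. Every live core eventually receives at least half its weight. The live cores therefore have total weight at most $2s'n_*$.

Adding these bounds, and using $y\le L$ and $14t\le\delta s$, we obtain
$$|\mathcal F'|\le w_1+(s'+2t)y+3s'n_*+12tL\le w_1+s'\big(y+\sigma/2+2\delta L\big).$$
Our assumption gives $|\mathcal F'|>(1-2\delta)s'L$. Since $L=x+y+\sigma$, it follows that
$$(x-w_1/s')+\sigma/2<4\delta L .$$
Both terms on the left are nonnegative, so $L>0$. By Lemma 11(a), $L-x=y+\sigma\le2k\sigma$. Hence
$$L-x<20\varepsilon L,\qquad w_1>s'(x-2\varepsilon L). \tag{8}$$

**Step 4: most Phase 1 pairs are heavy.** An object is *private* to a Phase 1 core $D$ if it misses $D$ and no other Phase 1 core. The objects missing at least one Phase 1 core have weight $w_1$. By (6) and (8), the private objects have total weight at least
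$$2w_1-s'x>s'(x-4\varepsilon L).$$
So all but at most $40\varepsilon L$ Phase 1 cores have private weight at least $0.9s'$.

Apply Lemma 13 to the pairs of mates in $\mathcal D$. It shows that at most $6(L-x)<120\varepsilon L$ Phase 1 cores $D$ have a private object that does not contain the mate $C$ of $D$.

Thus all but at most $160\varepsilon L$ Phase 1 cores $C$ are contained in objects of total weight at least $0.9s$. Such a core has no padding, since a core with padding is contained in no other object and $r<0.9s$. It is therefore contained in at least $0.9s$ members of $\mathcal F'$.

Call a pair of Phase 1 mates *heavy* if each of its two cores is contained in at least $0.9s$ members of $\mathcal F'$. The number $x'$ of cores in heavy pairs satisfies
$$x'\ge x-320\varepsilon L>0.96L .$$

**Step 5: the contradiction.** Let $\{C,D\}$ be a heavy pair. Suppose that every member missing $D$ contains $C$, and every member missing $C$ contains $D$. Then these members form a double star that intersects $\mathcal F'$, which is impossible.

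So, after possibly exchanging $C$ and $D$, some member $A$ misses $D$ and does not contain $C$. It has a neighbour in $\mathcal F'$, so it lies in $\mathcal F'$ and meets all of $\mathcal D_0$. It also meets every core of a heavy pair other than $D$, since otherwise its degree would be at least $2(0.9s-k)-1>s$.

Apply Lemma 13 to $\mathcal D_0$ together with the heavy pairs. This gives $x'/2\le6(L-x')$, so $x'\le12L/13<0.96L$, a contradiction. ∎

**Proof of Theorem 3.** The double stars have at most $(s+1)(N-L)$ members in total. By Proposition 14,
$$|\mathcal F|\le(s+1)N-(1+\delta s)L. \tag{9}$$
If $|\mathcal F|=(s+1)N$, then $L=0$, the family $\mathcal F'$ is empty, and every double star has $2s+2$ members. By the equality case of Bollobás's theorem, $\mathcal F$ is standard. The statement for $s<k$ was proved in Section 2. ∎

**Proof of Corollary 4.** The members of degree zero contain no $(k+1)$-sunflower. Indeed, by hypothesis some member would miss its core, and hence would miss one of its sets. By the Erdős–Rado sunflower lemma [2], a family of $k$-sets with no $(k+1)$-sunflower has at most $k!\,k^k$ members.

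Apply (9) to the members of positive degree. If $\delta s>k!\,k^k$ and $L\ge1$, then $|\mathcal F|<(s+1)N$.

If $L=0$, then $\mathcal D_0$ consists of all $(k-1)$-subsets of a $(2k-2)$-set $S$. A member of degree zero meets all of them, so it is a $k$-subset of $S$. The bound and the necessary form of the extremal families follow.

Conversely, these families satisfy the hypothesis for large $s$. Every $(k-1)$-set misses some $(k-1)$-subset $C$ of $S$, and hence misses some member $C+x$. ∎
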